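\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\del}{\partial}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\begin{center}
{\large\sc A Unitary and Self-Dual Sigma-Model\\[3mm] for QCD at High Energies}\\[5mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\sc Abstract}
\end{center}

\noindent
H. and E. Verlinde proposed that high-energy scattering in QCD is governed by a
sigma-model on the transverse plane, and tested this at first order in $\log s$.
We place their truncated Yang-Mills action in a finite longitudinal region, where
it reduces exactly to a sigma-model with the based loop group as target. We show
that a regulated form of this model combines three properties that have been
sought in a Reggeon field theory. For any numbers of partons, and at any energy
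and coupling, its amplitudes obey $s$-channel unitarity and are symmetric between
projectile and target. To all orders in $\alpha_s\log s$ they follow JIMWLK
evolution when the target is dense and the projectile dilute, and KLWMIJ evolution
in the opposite case. The real-time action contains four group-valued fields and
a thermal kernel in rapidity. The integral of this kernel fixes the leading
logarithms, while its finite width is needed for states to have positive norm.

\section{Introduction.}

At high energy and fixed momentum transfer, the leading logarithms of a QCD
amplitude are given by integrals over the plane transverse to the beam
\cite{bfkl}. H. and E. Verlinde proposed an explanation at the level of the
action \cite{vv}. When the longitudinal coordinates are scaled down, the
longitudinal gauge field is forced to be flat, and a fast quark becomes a Wilson
line that depends only on its end-points. Keeping four end-points, they arrived at
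a two-dimensional sigma-model, which they compared with perturbation theory at
first order in $\log s$. They left open whether the truncated theory contains the
higher orders, starting with the reggeization of the gluon. Later studies of the
truncation dealt with its lattice form \cite{arefeva} and with quantum corrections
to the rescaling \cite{orland}.

The higher orders have since been obtained from Wilson lines in the full theory
\cite{korch,bal96}. For a dilute projectile and a dense target they are summed by
the Balitsky-JIMWLK equation \cite{bal96,jimwlk}, and in the opposite situation by
its dual, the KLWMIJ equation \cite{kl}. Each of these treats the two hadrons
differently. A complete effective theory should reduce to both equations, it
should be self-dual, that is, symmetric between projectile and target, and it
should respect unitarity in the $s$-channel. Wilson line actions and Hamiltonians
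that meet the first two demands were constructed in \cite{bal05,hatta,ends}.
(Lipatov's action \cite{lip95} is also symmetric, but it retains the
four-dimensional gluon field.) The third demand has been the obstacle. JIMWLK
evolution assigns negative probabilities to states of the dense hadron, and the
symmetric pomeron Hamiltonian of Braun does so for both hadrons \cite{kll,klll}.
As far as we know, unitarity and self-duality have been reconciled only in toy
models, such as the zero-dimensional one of \cite{kll}. The problem is described
as open in the recent paper \cite{levin}.

In this paper we show that the truncated action of \cite{vv} leads to a theory
that meets all three demands, with two transverse dimensions and any number of
colors. The physical picture is simple. Enclose the collision in a finite region
of the longitudinal plane, and keep the group variables on its whole boundary.
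A boost moves points along this boundary, so for these variables rapidity plays
the role of time. The gluons in the interior act on them as a heat bath at the
Unruh temperature, and make them perform a Brownian motion. The target gives this
motion a kick. A time $\log s$ later the projectile compares the kicked motion
with the one that would have occurred without the target. Both are driven by the
same noise, and we will find that their ratio obeys the JIMWLK equation, with the
correct coefficient.

Unitarity and self-duality will be exact operator identities of the regulated
model. The leading logarithms are derived order by order in perturbation theory.
We do not claim that the model agrees with QCD at next-to-leading logarithmic
order, or when both hadrons are dense.

Several of our ingredients are known. Popov obtained the classical loop group
sigma-model as an adiabatic limit of Yang-Mills theory \cite{popov}, in a setting
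unrelated to scattering and building on \cite{atiyah}. The representation of a
high-energy amplitude by operators out of time order comes from black hole physics
\cite{kvv,ss}. The elimination of a heat bath, and the Langevin equation that
results, are standard in dissipative quantum mechanics \cite{fv,schmid}, and have
been extended to contours with several folds in \cite{ccl}. What is new here is
the scattering theory built from these ingredients, and the fact that it has the
three properties above.

In section 2 we derive the sigma-model and define its amplitudes. Section 3
establishes unitarity and self-duality, and gives the real-time action. The
leading logarithms are summed in section 4 and compared with known results in
section 5. Two appendices contain a gaussian integral and the counting of
logarithms.

\section{From the truncated action to a sigma-model.}

The gauge group is $SU(N)$, with anti-hermitian generators $\tau^a=it^a$. For any
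two complex $N\times N$ matrices we write
\begin{equation}
X\cdot Z=2\,{\rm Re}\,\tr X^\dagger Z ,\qquad |X|^2=X\cdot X,\qquad
\tau^a\cdot\tau^b=\delta^{ab}.
\end{equation}
This product is invariant under left and right multiplication by unitary
matrices. Quark loops are omitted throughout.

\subsection{Integrating out the longitudinal plane.}

Let $x^\alpha$ be the two longitudinal and $z^i$ the two transverse coordinates.
The limit taken in \cite{vv} gives, in euclidean signature, the action
\begin{equation}\label{trunc}
I_E={1\over g^2}\int d^2x\,d^2z\,\Bigl(iE\cdot F_{12}
+{\textstyle{1\over2}}F_{\alpha i}\cdot F_{\alpha i}\Bigr),
\end{equation}
where $F_{12}$ is the longitudinal field strength and $E$ a Lagrange multiplier.
It needs an infrared cut-off. We restrict $x$ to a disc of radius $d$, on whose
boundary we set $A_i=0$ and leave $A_\alpha$ free. Since (\ref{trunc}) is
conformally invariant in the $x$-plane, we can put
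$x^1+ix^2=d\,e^{-r+i\sigma}$ and work on the half-cylinder $r\ge0$. The radius
then drops out.

The integral over $E$ sets $A_\alpha=-\del_\alpha u\,u^{-1}$, with unit Jacobian
\cite{vv}. In terms of $\Phi_i=u^{-1}(\del_i+A_i)u$ we have
$F_{\alpha i}=u\,\del_\alpha\Phi_i\,u^{-1}$, so that $\Phi_i$ is a free field at
each $z$. The group variable survives only through its boundary value
$\gamma(\sigma,z)$, which enters the boundary condition
\begin{equation}
\Phi_i\big|_{r=0}=J_i\equiv\gamma^{-1}\del_i\gamma .
\end{equation}
The integral over $\Phi_i$ is gaussian, and its determinant does not depend on
$\gamma$. A Fourier mode $J_{i,n}e^{in\sigma}$ extends into the interior as
$e^{in\sigma-|n|r}$, and we find, without approximation,
\begin{equation}\label{sigma}
I_E[\gamma]={\pi\over g^2}\int d^2z\sum_n|n|\,|J_{i,n}|^2
={1\over16\pi g^2}\int d^2z\oint\!\!\oint d\sigma\,d\sigma'\,
{|J_i(\sigma)-J_i(\sigma')|^2\over\sin^2{1\over2}(\sigma-\sigma')} .
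\end{equation}
This action is local in $z$ and has two derivatives. It is invariant under
$\gamma(\sigma,z)\to\gamma(\sigma,z)c(z)$, which reflects the ambiguity in the
definition of $u$. It is therefore a sigma-model whose target is the space of
loops modulo constant loops, as in \cite{popov}. A Wilson line between two
boundary points equals $\gamma(\sigma,z)\gamma(\sigma',z)^{-1}$.

\subsection{The regulated model.}

Under the continuation $\sigma=it$ the boundary becomes a hyperbola, and $t$ is
the rapidity along it. Translations of $t$ are generated by the boost operator
$H$, and the path integral on the disc computes the averages
\begin{equation}\label{therm}
\langle{\cal O}\rangle={\rm Tr}\,(e^{-2\pi H}{\cal O})\,/\,{\rm Tr}\,e^{-2\pi H}.
\end{equation}
This is the usual thermal description of the vacuum by an accelerated observer
\cite{unruh}.

To give $H$ a precise meaning, we replace the transverse plane by a finite piece
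of a square lattice with spacing $a$, and set $\gamma_z=1$ at the sites outside
it. To each link $\ell$, with ends $\ell_-$ and $\ell_+$, we attach a complex
matrix $\Phi_\ell(t,r)$, as in \cite{bp}. The Lagrangian is
\begin{equation}\label{lag}
{1\over2g^2}\sum_\ell\Bigl[\,m|\dot V_\ell|^2
+\int_0^\infty\! dr\,\bigl(|\dot\Phi_\ell|^2-|\del_r\Phi_\ell|^2\bigr)\Bigr],
\qquad
\Phi_\ell\big|_{r=0}=V_\ell\equiv\gamma_{\ell_-}^{-1}\gamma_{\ell_+}.
\end{equation}
For smooth fields $V_\ell\simeq1+aJ_i$, so this is a discretization of the free
action found above. The term with $m>0$ limits the resolution in rapidity.
The Lagrangian is invariant under $\gamma_z\to\gamma_zc_z$,
$\Phi_\ell\to c_{\ell_-}^{-1}\Phi_\ell\,c_{\ell_+}$, and under complex conjugation
of all fields. We take (\ref{lag}) as the definition of the model.

If each half-line is further replaced by a finite chain of oscillators, $H$ is an
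ordinary Schr\"odinger operator and the traces in (\ref{therm}) converge. The
identities of sections 3.1 and 3.2 are derived for this operator. They do not
involve the length or the spacing of the chains, and so they persist when these
two cut-offs are removed.

We will need the lattice gradient $(\nabla p)_\ell=p_{\ell_+}-p_{\ell_-}$, the
Green function $G=(\nabla^{\rm T}\nabla)^{-1}$ with Dirichlet conditions, and
\begin{equation}
K_{z\ell}=G_{z\ell_+}-G_{z\ell_-}.
\end{equation}
In the continuum $G$ becomes the inverse of $-\del_i^2$.

\subsection{The amplitude for two bunches of partons.}

In the truncated theory a quark couples only to the flat field $A_\alpha$, so that
$\psi=u\psi_0$ with $\psi_0$ free. Apart from a free factor, a quark is therefore
annihilated at the boundary by $\gamma$ and created by $\gamma^{-1}$. For a parton
in the representation $R$ we use $R(\gamma)$. A parton that leaves the boundary at
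$t=0$ crosses one that arrives there at $t=Y$, and the two collide with
$s\propto e^Y$. We identify $Y$ with $\log s$.

Consider a projectile with $n$ partons at the sites $z_k$, and a target with $n'$
partons at the sites $w_l$. We represent them by the products of Heisenberg
operators
\begin{align}
P&=R_n\bigl(\gamma_{z_n}(Y+\delta_n)\bigr)\cdots
R_1\bigl(\gamma_{z_1}(Y+\delta_1)\bigr),\nonumber\\
T&=R'_{n'}\bigl(\gamma_{w_{n'}}(-\delta'_{n'})\bigr)\cdots
R'_1\bigl(\gamma_{w_1}(-\delta'_1)\bigr).\label{PT}
\end{align}
Each factor acts on the color space of its own parton. The offsets
$0\le\delta_1\le\dots\le\delta_n$ and $0\le\delta'_1\le\dots\le\delta'_{n'}$ allow
a bunch to have some extension in rapidity. They stay fixed as $Y$ grows, and may
be zero.

Let $|\Omega\rangle$ be the vacuum, that is, the unit vector in the doubled Hilbert
space that reproduces (\ref{therm}). Following \cite{kvv,ss}, the in-state is
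$T^{-1}P^{-1}|\Omega\rangle$. Here the projectile is created in the vacuum and
traced back to a time before the collision, at which the target is added. The
out-state is $P^{-1}T^{-1}|\Omega\rangle$, in which the target propagates alone to
a time after the collision. Their overlap is the elastic $S$-matrix at given
transverse positions,
\begin{equation}\label{S}
S_{PT}(Y)=\bigl\langle\,T\,P\,T^{-1}P^{-1}\bigr\rangle .
\end{equation}
It is a matrix in the color indices of all the partons. The constants $c_z$ cancel
between $P$ and $P^{-1}$, and between $T$ and $T^{-1}$, so (\ref{S}) is gauge
invariant. For two single quarks, its color trace is our version of the Wilson
line correlator of \cite{vv,nachtmann}.

\section{Exact properties of the amplitude.}

\subsection{Unitarity.}

Each factor in (\ref{PT}) is multiplication by a unitary matrix, conjugated with
$e^{iHt}$. Hence $\hat S=TPT^{-1}P^{-1}$ is a unitary operator on the tensor
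product of the Hilbert space with the color spaces. Complete $|\Omega\rangle$ to an
orthonormal basis $|X\rangle$, and let $S_X=\langle X|\hat S|\Omega\rangle$. This
is the amplitude for the two bunches to emerge with the gluon field in the state
$X$. Inserting the basis into $\hat S^\dagger\hat S=1$ gives
\begin{equation}\label{unit}
S_{PT}^\dagger S_{PT}+\sum_{X\neq\Omega}S_X^\dagger S_X=1 .
\end{equation}
This is $s$-channel unitarity. The elastic and inelastic probabilities are
non-negative and add up to one, and in particular $\|S_{PT}(Y)\|\le1$. There is no
restriction on $g$, on $Y$, or on the number of partons in either bunch. Since the
vacuum is stationary, it also makes no difference how the total boost is shared
between the two bunches.

In \cite{kll,klll} unitarity is imposed on a Hamiltonian that is local in rapidity.
There it takes the form of a positivity condition on the coefficients of an evolved
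state, in a basis of eikonally scattering partons. That condition is abstracted
from the unitary action of boosts on states of positive norm. Our theory is not of
this Hamiltonian form, and what we have established is the underlying property
(\ref{unit}), and not the condition on the coefficients.

\subsection{Self-duality.}

Define an anti-unitary operator on wave functions by
\begin{equation}
(\Theta\psi)(\gamma,\Phi)=\overline{\psi(\bar\gamma,\bar\Phi)},
\end{equation}
where the bar is complex conjugation of all matrix elements. It commutes with $H$,
because $H$ is real and invariant under conjugation of the fields. Every
irreducible representation of $SU(N)$ has a basis in which
$R(\bar\gamma)=\overline{R(\gamma)}$, as one sees by constructing it from tensor
powers of the fundamental one. In this basis
\begin{equation}
\Theta\,R_{jk}\bigl(\gamma_z(t)\bigr)\,\Theta^{-1}=R_{jk}\bigl(\gamma_z(-t)\bigr),
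\end{equation}
and the same holds for $\gamma^{-1}$.

Now apply $\Theta$ to (\ref{S}) and translate all times by $Y$. The order of the
factors is unchanged. The operator $P$ turns into $\tilde P$, with its partons at
the times $-\delta_k$, and $T$ turns into $\tilde T$, with its partons at
$Y+\delta'_l$. By (\ref{PT}) these operators describe the same collision with the
roles of the bunches exchanged, so that
$S_{TP}=\langle\tilde P\tilde T\tilde P^{-1}\tilde T^{-1}\rangle$. Because $\Theta$
conjugates the thermal average, we get
\[
\overline{S_{PT}}=\langle\tilde T\tilde P\tilde T^{-1}\tilde P^{-1}\rangle
=S_{TP}^\dagger ,
\]
or equivalently
\begin{equation}\label{dual}
S_{TP}(Y)=S_{PT}(Y)^{\rm T}.
\end{equation}
The transposition is the exchange of initial and final colors that accompanies time
reversal. Thus the model is exactly self-dual.

\subsection{An action for four group variables.}

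If we read (\ref{S}) from right to left, time runs forward, back, forward and back
again. Label these four branches by $A=1,\dots,4$, with signs
$\eta_A=(+,-,+,-)$. We place $P^{-1}$ on branch 2, $T^{-1}$ and $P$ on branch 3,
and $T$ on branch 4. The ordering in (\ref{PT}) then agrees with the ordering along
the contour, and
\begin{equation}\label{path}
S_{PT}=\int\prod_{A=1}^4D\gamma_A\;e^{iI}\;
\bigotimes_kR_k\bigl(\gamma_3\gamma_2^{-1}\bigr)\,
\bigotimes_lR'_l\bigl(\gamma_4\gamma_3^{-1}\bigr),
\end{equation}
with each factor evaluated at the site and time of its parton. The integral over
$\Phi$ is done in Appendix A. The result is
\begin{align}
iI=&\;{i\over g^2}\sum_\ell\int dt\,\Bigl[{m\over2}\sum_A\eta_A|\dot V_A|^2
-\sum_{A>B}\eta_A\eta_B\,V_A\cdot\dot V_B\Bigr]\nonumber\\
&-{1\over2g^2}\sum_\ell\int\!\!\int dt\,dt'\,\nu(t-t')\,L(t)\cdot L(t'),
\label{action}
\end{align}
where
\begin{equation}\label{nu}
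L=V_1-V_2+V_3-V_4,\qquad
\tilde\nu(\omega)\equiv\int dt\,e^{i\omega t}\nu(t)=\omega\coth\pi\omega .
\end{equation}
In the continuum one replaces $V_A$ by $J_{Ai}=\gamma_A^{-1}\del_i\gamma_A$ and
$\sum_\ell$ by $\int d^2z$. Away from $t=0$ the kernel is
$\nu(t)=-1/(4\pi\sinh^2{t\over2})$. It decays exponentially, and its integral is
$\tilde\nu(0)=1/\pi$.

The square of an alternating sum of four pure gauge fields also appears in the
action of \cite{bal05}, and is related there to the diamond action of \cite{hatta}.
In \cite{bal05} it is the first term of an expansion in commutators, and the four
fields are given functionals of the sources. In (\ref{action}) they are independent
integration variables, and the formula is exact within the model.

\section{The leading logarithms.}

We now take $g^2\to0$ with $g^2Y$ fixed. The projectile has a fixed number of
partons, while the target may be dense. The lattice and $m$ are kept fixed.

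\subsection{Two Brownian motions with the same noise.}

Introduce a mean and a relative variable on each fold of the contour,
\begin{equation}\label{keld}
\gamma_{1,2}=e^{\pm g^2p/2}\,\gamma,\qquad
\gamma_{3,4}=e^{\pm g^2p'/2}\,\gamma',
\end{equation}
with $p$ and $p'$ in the Lie algebra. Let $\Delta=V_1-V_2$ and
$M={1\over2}(V_1+V_2)$, and define $\Delta'$ and $M'$ in the same way from $V_3$
and $V_4$. Up to total derivatives,
\begin{equation}
-\sum_{A>B}\eta_A\eta_BV_A\cdot\dot V_B
=V_2\cdot\dot V_1+V_4\cdot\dot V_3-\Delta'\cdot\dot\Delta
=-\Delta\cdot\dot M-\Delta'\cdot\dot M'-\Delta'\cdot\dot\Delta .
\end{equation}
Since $L=\Delta+\Delta'$, all terms quadratic in $\Delta$ and $\Delta'$ can be
generated by two gaussian fields $\xi_\ell$ and $\xi'_\ell$. The action becomes
\begin{equation}\label{msr}
iI=-{i\over g^2}\sum_\ell\int dt\,\Bigl[\Delta\cdot(m\ddot M+\dot M-\xi)
+\Delta'\cdot(m\ddot M'+\dot M'-\xi')\Bigr],
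\end{equation}
with the Wick contractions
\begin{equation}\label{noise}
\langle\xi(t)\xi(0)\rangle=\langle\xi'(t)\xi'(0)\rangle=g^2\nu(t),\qquad
\langle\xi'(t)\xi(0)\rangle=g^2\bigl(\nu(t)+i\delta'(t)\bigr).
\end{equation}
These are diagonal in the links and in orthonormal real components of the matrices.
All three have the same integral $g^2/\pi$, so at low frequency $\xi$ and $\xi'$
are the same noise.

So far everything is exact. We now expand
\begin{equation}
\Delta_\ell=g^2\,\gamma_{\ell_-}^{-1}(\nabla p)_\ell\,\gamma_{\ell_+}+O(g^6),
\qquad M_\ell=V_\ell+O(g^4),
\end{equation}
where $V_\ell$ is built from $\gamma$. Up to vertices of order $g^4$, the field $p$
is a Lagrange multiplier. It imposes the Langevin equation
\begin{equation}\label{lang}
\sum_\ell\bigl(\gamma_{\ell_-}^{-1}(\nabla p)_\ell\,\gamma_{\ell_+}\bigr)\cdot
\bigl(m\ddot V_\ell+\dot V_\ell-\xi_\ell\bigr)=0\qquad\hbox{for all }p,
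\end{equation}
and $p'$ does the same for $\gamma'$. Up to terms of order $g^2$, the projectile
insertion in (\ref{path}) is
\begin{equation}
F_P(U)=\bigotimes_kR_k(U_{z_k}),\qquad U=\gamma'\gamma^{-1}.
\end{equation}

In Appendix B we show that the vertices of order $g^4$ do not contribute to the
leading logarithms, and that the terms $(g^2Y)^n$ sum up to an exponential
$e^{Y\cH}$. Here $\cH$ is the rate of change of $\langle F(U)\rangle$, computed
from (\ref{lang}) at second order in the noise around an arbitrary constant pair
$(\gamma,\gamma')$. We compute this rate next.

\subsection{The evolution kernel.}

Replace $\gamma$ by $e^{\epsilon(t)}\gamma$ and $\gamma'$ by
$e^{\epsilon'(t)}\gamma'$, where $\gamma$ and $\gamma'$ are now constant. By the
invariance of the inner product, the equation for $\epsilon$ depends on $\gamma$
only through the rotated noise
$\hat\xi_\ell=\gamma_{\ell_-}\xi_\ell\,\gamma_{\ell_+}^{-1}$. At first order it
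reads
\begin{equation}\label{lin}
m\ddot\epsilon^a_z+\dot\epsilon^a_z=\sum_\ell K_{z\ell}\;\tau^a\cdot\hat\xi_\ell .
\end{equation}
At second order we need only the mean of $\epsilon$, and this vanishes. Indeed,
$\hat\xi$ has the same contractions as $\xi$, and both these and the full equation
for $\epsilon$ are invariant under simultaneous conjugation of $\epsilon$ and
$\hat\xi$ by a constant element of $SU(N)$. The mean of $\epsilon_z$ is thus an
invariant element of the Lie algebra, and hence zero. The same holds for
$\epsilon'$.

The parts of the covariances that grow linearly with time follow from (\ref{lin})
and the integrals of (\ref{noise}). They do not depend on $m$:
\begin{align}
\langle\epsilon^a_z\epsilon^b_w\rangle=\langle\epsilon'^a_z\epsilon'^b_w\rangle
&\simeq{g^2t\over\pi}\,\delta^{ab}\sum_\ell K_{z\ell}K_{w\ell},\nonumber\\
\langle\epsilon'^a_z\epsilon^b_w\rangle
&\simeq{g^2t\over\pi}\sum_\ell K_{z\ell}K_{w\ell}\,U^{ab}_\ell .\label{cov}
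\end{align}
The matrix in the second line is the overlap of the two rotations,
\begin{equation}
U_\ell^{ab}=\bigl(\gamma'^{-1}_{\ell_-}\tau^a\gamma'_{\ell_+}\bigr)\cdot
\bigl(\gamma^{-1}_{\ell_-}\tau^b\gamma_{\ell_+}\bigr)
=\tau^a\cdot\bigl(U_{\ell_-}\tau^b\,U_{\ell_+}^{-1}\bigr).
\end{equation}
In the continuum it becomes the adjoint Wilson line.

Let $\cL^a_z$ and $\cR^a_z$ be the derivatives that act as
$\cL_z^aU_z=\tau^aU_z$ and $\cR^a_zU_z=U_z\tau^a$. Expanding
$F(e^{\epsilon'}Ue^{-\epsilon})$ to second order and using (\ref{cov}), we obtain
\begin{equation}\label{Hlat}
\cH={g^2\over2\pi}\sum_{z,w,\ell}K_{z\ell}K_{w\ell}
\bigl(\cL^a_z\cL^a_w+\cR^a_z\cR^a_w-2\,U^{ab}_\ell\cL^a_z\cR^b_w\bigr).
\end{equation}
Finally we let the lattice become large and fine. For a link at the point $v$ in
the direction $i$ we have $K_{z\ell}\to a(z-v)^i/2\pi(z-v)^2$, and with
$\alpha_s=g^2/4\pi$ this gives
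\begin{equation}\label{H}
\cH={\alpha_s\over2\pi^2}\int d^2z\,d^2w\,d^2v\,
{(z-v)\cdot(w-v)\over(z-v)^2(w-v)^2}
\bigl(\cL^a_z\cL^a_w+\cR^a_z\cR^a_w-2\,U^{ab}_v\cL^a_z\cR^b_w\bigr).
\end{equation}
This is the JIMWLK operator, including its normalization. It agrees with eq.~(5.1)
of \cite{klll}, which is written with hermitian generators. There was no parameter
to adjust, since the strength of the noise is fixed by $g$ and by the period $2\pi$
of the angle $\sigma$. Equation (\ref{lin}) becomes, at $m=0$, the known left-right
symmetric Langevin form of the evolution \cite{langevin}.

\subsection{The initial condition and the dual limit.}

By (\ref{keld}), the target insertion is exactly
$\bigotimes_lR'_l(e^{-g^2p'})$. We call the target dense if the expectation value
of this matrix in its color state has a finite limit as $g\to0$, of the form
\begin{equation}\label{w}
\int D\rho\;W[\rho]\,\exp\Bigl(-i\int dt\sum_wp'^a_w\rho^a_w\Bigr).
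\end{equation}
For example, a product state of $n'\sim1/g^2$ partons gives the single configuration
\[
\rho_w^a(t)=g^2\sum_l\langle t^a_l\rangle\,\delta_{ww_l}\,\delta(t+\delta'_l),
\]
with corrections of order $n'g^4\sim g^2$. A target of $n'\sim1/g^4$ partons with
random colors gives the gaussian weight of \cite{mv}.

The factor (\ref{w}) adds a force to the equation for $\gamma'$, and none to that
for $\gamma$. Before the force acts, $U=1$. Shortly afterwards $U$ settles at a
value $U_0[\rho]$, determined by the equation of motion without noise. If $\rho$
varies slowly on the scale $m$, this equation is $\dot UU^{-1}=-G\rho^a\tau^a$, and
\begin{equation}\label{U0}
U_0={\rm T}\exp\Bigl(-\int dt\;G\rho^a(t)\,\tau^a\Bigr).
\end{equation}
This is the usual Wilson line through a shock wave.

Putting the pieces together, we have found that
\begin{equation}\label{main}
S_{PT}(Y)=\int D\rho\;W[\rho]\;\bigl(e^{Y\cH}F_P\bigr)\bigl(U_0[\rho]\bigr),
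\end{equation}
up to terms of the form $g^2(g^2Y)^n$. For a dilute target the same formula gives
the leading logarithms at each order in the color charges of the target.

If instead the projectile is dense and the target dilute, we first exchange them by
means of (\ref{dual}). The amplitude is then given by (\ref{main}), with $\cH$
acting on the Wilson lines of the target partons. This is KLWMIJ evolution.
Together with (\ref{unit}) and (\ref{dual}), these two limits are the three
properties announced in the introduction.

\section{Comparison with perturbative QCD.}

Let us first return to the question left open in \cite{vv}. From (\ref{H}) and the
identity $\tau^aX\tau^a=-{1\over2}\tr X+{1\over2N}X$ one finds
\begin{equation}
\cH\,U_z={\alpha_s\over2\pi^2}\int{d^2v\over(z-v)^2}
\bigl[\,\tr(U_zU_v^{-1})\,U_v-N\,U_z\bigr].
\end{equation}
To first order in $U-1$ the bracket is $N(U_v-U_z)$, so plane waves are
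eigenfunctions. For a single target quark, (\ref{U0}) gives
$U_0=1-ig^2G\,t^a\otimes t^a$. The Fourier transform of the term linear in the
target charge is therefore
\begin{equation}
-{ig^2\over q^2}\;t^a\otimes t^a\;s^{\,\omega(q)},\qquad
\omega(q)=-{\alpha_sN\over2\pi}\log{q^2\over\mu^2},
\end{equation}
where $1/\mu$ is of the order of the size of the transverse region. This is the
reggeized gluon. In the same way
\begin{equation}
\cH\,\tr U_zU_w^{-1}={\alpha_s\over2\pi^2}\int
{d^2v\,(z-w)^2\over(z-v)^2(v-w)^2}
\bigl[\tr(U_zU_v^{-1})\,\tr(U_vU_w^{-1})-N\,\tr U_zU_w^{-1}\bigr],
\end{equation}
which is Balitsky's equation \cite{bal96}. At second order in $U-1$ it is the BFKL
equation.

The derivation in section 4 treated the two bunches differently. As an independent
check we compute the $H$-diagram directly from (\ref{action}), in a symmetric way.
We work in the continuum with $m=0$, and place classical charges $\rho$ at $t=0$
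and $\bar\rho$ at $t=Y$. To first order in the charges the field equations give
$L_i=0$ and
\begin{equation}\label{ab}
a_i\equiv J_{3i}-J_{2i}=-\vartheta(t)\,\del_iG\rho,\qquad
b_i\equiv J_{4i}-J_{3i}=-\vartheta(Y-t)\,\del_iG\bar\rho,
\end{equation}
with $\vartheta$ the step function.

At second order $L_i$ is fixed by its curl and its divergence. The curl follows
from the flatness of each $J_A$. For the divergence, consider the common variation
$\gamma_A\to\gamma_Ac(t,z)$, which leaves the insertions unchanged. The second line
of (\ref{action}) changes by an amount quadratic in $L$, so the first line gives
the Gauss law
\begin{equation}
{d\over dt}\Bigl(\del_iL_i-\sum_{A>B}\eta_A\eta_B[J_{Ai},J_{Bi}]\Bigr)=O(L^2).
\end{equation}
The bracket vanishes for $t>Y$, where $\gamma_1=\gamma_2$ and $\gamma_3=\gamma_4$.
Inserting (\ref{ab}) we find
\begin{equation}\label{Lip}
\del_iL_i=[a_i,b_i],\qquad\epsilon_{ij}\del_iL_j=\epsilon_{ij}[a_i,b_j].
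\end{equation}
Thus $L_i$ is the Lipatov vertex, and it is constant on the interval $0<t<Y$.

Without its second line, the action is invariant under reparametrizations of $t$
and cannot depend on $Y$. Since (\ref{Lip}) does not involve $\nu$, the
$Y$-dependence of the classical action at order $\rho^2\bar\rho^2$ is obtained by
evaluating the second line on this solution. For large $Y$,
\begin{equation}
iI\simeq-{Y\over2\pi g^2}\int d^2z\,\Bigl([a_i,b_i]\cdot G\,[a_j,b_j]
+\epsilon_{ij}[a_i,b_j]\cdot G\,\epsilon_{kl}[a_k,b_l]\Bigr).
\end{equation}
Let one commutator carry the momenta $k_1,-k_2$ and the other $k'_1,-k'_2$, with
$k'_j=q-k_j$. The kernel of this expression is
\begin{equation}
{(k_1\cdot k_2)(k'_1\cdot k'_2)+(k_1\times k_2)(k'_1\times k'_2)\over(k_1-k_2)^2}
={1\over2}\Bigl({k_1^2k_2'^2+k_2^2k_1'^2\over(k_1-k_2)^2}-q^2\Bigr).
\end{equation}
To verify the equality, write the momenta as complex numbers and take the squared
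modulus of $q(k_1-k_2)=k_1k'_2-k_2k'_1$. The right-hand side is the real emission
part of the BFKL kernel, which was the test used in \cite{vv}.

\section{Concluding Remarks.}

The sigma-model (\ref{sigma}) carries the proposal of \cite{vv} from first order in
$\log s$ to the full nonlinear leading-logarithmic evolution. It also shows that
the JIMWLK and KLWMIJ equations are limits of a single theory of Wilson lines that
is both unitary and self-dual.

It is instructive to see where this theory departs from the usual form of a Reggeon
field theory. If $\tilde\nu(\omega)$ is replaced by its value $1/\pi$ at zero
frequency, the action (\ref{action}) becomes local in rapidity and $\cH$ is
unchanged. But by (\ref{noise}) and (\ref{lin}), the lowest order two-point
function of $\gamma$ has a spectral density proportional to
$\tilde\nu(\omega)+\omega$. This is positive for the true kernel, whereas for the
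constant one it is negative when $\omega<-1/\pi$. The local truncation thus has
states of negative norm. The expansion
\begin{equation}
\omega\coth\pi\omega={1\over\pi}+{2\over\pi}\sum_{n\ge1}{\omega^2\over\omega^2+n^2}
\end{equation}
shows what is missing from it, namely a tower of fields coupled to $\dot L$ whose
propagators fall like $s^{-n}$. They do not affect the leading logarithms.

The model has clear limits. The truncation drops $F_{ij}^2$ and turns the
longitudinal field strength into a constraint, and we expect this to matter in
collisions of two dense hadrons and at next-to-leading order. We have also taken
the transverse continuum limit only in the leading kernel. The metric in
(\ref{sigma}) is K\"ahler-Einstein \cite{freed}, which suggests that the model is
renormalizable at one loop, but we have not examined this. Finally, the euclidean
action is real and positive, so the dense regime of the model may be accessible to
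non-perturbative methods.

\appendix
\section{The gaussian integral on four branches.}

Consider one real component of $\Phi_\ell$, and discretize $r$ with step
$\varepsilon$. The only term that contains both $V$ and the chain is the potential
$(\Phi(\varepsilon)-V)^2/2g^2\varepsilon$. Its $V^2$ part, summed over components,
is a constant, because $|V_\ell|^2=2N$. The rest describes a string $\phi$ with a
fixed end, coupled to $V$ by a term $Vf$ in the Lagrangian, where
$f=g^{-2}\del_r\phi|_{r=0}$. The mode expansion is
\begin{equation}
\phi=g\int_0^\infty{dk\over\sqrt{\pi k}}\,\sin kr\,
\bigl(a_ke^{-ikt}+a_k^\dagger e^{ikt}\bigr),
\end{equation}
and at temperature $1/2\pi$ it gives
\begin{equation}\label{ff}
\langle f(t)f(0)\rangle={1\over g^2}\int{d\omega\over2\pi}\,e^{-i\omega t}\,
\omega\,(\coth\pi\omega+1)={1\over g^2}\bigl(\nu(t)+i\delta'(t)\bigr).
\end{equation}

By Wick's theorem, the integral over the string contributes
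\begin{equation}
-{1\over2}\sum_{A,B}\eta_A\eta_B\int\!\!\int dt\,dt'\;
V_A(t)\,\langle f_A(t)f_B(t')\rangle\,V_B(t')
\end{equation}
to $iI$. The correlator is ordered along the contour. It equals
$g^{-2}(\nu\pm i\delta')(t-t')$, with the upper sign when the first point comes
later on the contour. The part with $\nu$ is the same for all $A$ and $B$, and gives
the second line of (\ref{action}). For $A>B$, the pairs $(A,B)$ and $(B,A)$
contribute equally to the part with $\delta'$, and together give
$-ig^{-2}\eta_A\eta_B\int V_A\dot V_B\,dt$. For $A=B$ this part is
${\rm sgn}(t-t')\,\delta'(t-t')$, which for small $\varepsilon$ is a multiple of
$\varepsilon^{-1}\delta(t-t')$. It again multiplies the constant $|V_\ell|^2$, and
cancels among the branches. Adding the term with $m$ from (\ref{lag}) gives
(\ref{action}).

The contour also contains the thermal circle, attached at some early time $t_0$.
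By (\ref{ff}), the terms that connect it to a time $t$ fall like $e^{-(t-t_0)}$.
We send $t_0\to-\infty$.

\section{Counting the powers of $\log s$.}

Choose coordinates $\theta^\mu$ on the space of pairs $(\gamma,\gamma')$. Let
$h_{\mu\nu}$ be the metric $\sum_\ell(|dV_\ell|^2+|dV'_\ell|^2)$ and $\Gamma$ its
connection. Put $\pi_\mu=h_{\mu\nu}\delta\theta^\nu$, where $\delta\theta$ is the
variation $\delta\gamma=p\gamma$, $\delta\gamma'=p'\gamma'$. Since $h$ is
right-invariant, the Haar measures combine into the flat measure $d\theta\,d\pi$,
up to relative order $g^4$. The action (\ref{msr}) takes the form
\begin{equation}
iI=-i\int dt\;\pi_\mu\Bigl(m\ddot\theta^\mu+\dot\theta^\mu
+m\Gamma^\mu_{\nu\lambda}\dot\theta^\nu\dot\theta^\lambda
-X^\mu(\theta)\cdot\xi\Bigr)+O(g^4),
\end{equation}
where $\xi$ stands for both noises and $X^\mu$ projects onto the tangent space.
Apart from the noise lines (\ref{noise}), the only propagator is
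\begin{equation}
\langle\theta^\mu(t)\pi_\nu(0)\rangle=-i\delta^\mu_\nu D(t),\qquad
D(t)=\vartheta(t)-\vartheta(t)\,e^{-t/m}.
\end{equation}
There are three kinds of vertices:
\begin{itemize}
\item[(a)] the vertices with $\Gamma$, which are of order $g^0$ and have one $\pi$
and two factors $\dot\theta$;
\item[(b)] the noise vertices, which have one $\pi$ and are joined in pairs, at a
cost of $g^2$ per pair;
\item[(c)] all others, which are of order $g^4$ or higher.
\end{itemize}
A contraction of $\pi$ with $\dot\theta$ at the same vertex of type (a) is a total
derivative, and can be dropped. The argument below does not depend on how the
short-time singularity of $\nu$ is regulated.

Call a line long if it is the term $\vartheta(t)$ of an undifferentiated
propagator. All other lines are short. They are the exponential part of $D$, the
derivatives of $D$, and the noise lines, and they all decay exponentially. A
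cluster is a connected component of a graph with respect to its short lines. We
call it free if it contains no insertion. The integrals over relative times inside
a cluster converge at large separation, and each free cluster has one remaining
integral over its position.

This position effectively lies between $0$ and $Y$. Nothing contributes after the
last insertion, since every vertex has a $\pi$ that must be contracted with a later
$\theta$. At early times the evolution operators on branches 2 and 3 cancel, so we
may join these branches just before the first insertion. What remains of the early
contour prepares the equilibrium state. Its long lines move $\gamma$ and $\gamma'$
by a common constant $c_z$, on which the amplitude does not depend. Hence a graph
with $n$ free clusters grows at most like $Y^n$. The coefficient of $Y^n$ comes
from the region where the clusters are far apart.

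The earliest vertex of a free cluster cannot be of type (a), because its two factors
$\dot\theta$ are short lines that come from still earlier vertices. Every free
cluster therefore contains a noise line or a vertex of type (c), and costs at least
$g^2$. It costs exactly $g^2$ only if it has one noise line and no vertex of type
(c). It follows that no term is larger than $(g^2Y)^n$. Terms of this size arise
only when all free clusters are of the minimal kind, and the clusters that contain
insertions have no noise lines and no vertices of type (c).

A minimal cluster is a term of second order in the noise in the solution of
(\ref{lang}). The long lines that enter it build up the dependence of its
coefficients on the background $\theta$. At most two long lines leave it, and these
act as derivatives $\del/\del\theta$ on everything that comes later. The sum of all
minimal clusters at a given position is thus a second order differential operator,
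and it is the operator $\cH$ computed in section 4.2. Summing over $n$ clusters in
ordered positions gives $(Y\cH)^n/n!$.

It remains to consider the two ends. At the projectile, the leading term is
$F_P(U)$, and the offsets $\delta_k$ only change $Y$ by a finite amount. At the
target, the sources in (\ref{w}) each have one $\pi$, like the vertices of type
(a). Graphs made of these alone are trees, and they sum to the classical solution
$U_0[\rho]$. This proves (\ref{main}) order by order. The counting did not involve
the number of sources, so it also holds separately at each order in the charges of
the target.

\end{document}
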